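\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{AN ITERATIVE CONSTRUCTION OF MINIMUM UNIVERSAL HITTING SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We cut words into blocks, alternately from the two sides, and use the
resulting hierarchy to choose two words from each primitive necklace of
length $k$ and one from each remaining necklace. Every word of length $2k-2$
turns out to contain a chosen word. This solves the minimum universal hitting
set problem for windows of $k-1$ consecutive $k$-mers, for every $k$ and every
finite alphabet. It also proves the hitting set form of the single-letter case
of a conjecture of Kille, Groot Koerkamp, McAdams, Liu and Treangen.
\end{abstract}
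\maketitle

\section{Introduction}

In 1972 Mykkeltveit \cite{My}, confirming a conjecture of Golomb, found how
few words of length $k$ are enough to meet every sufficiently long word. Let
$\Sigma$ be an alphabet of $\sigma$ letters. A \emph{necklace} of length $k$
is the set of rotations of a word in $\Sigma^k$, and it is \emph{primitive}
if it has $k$ elements. The numbers of necklaces and of primitive necklaces
are
$$
N_\sigma(k)=\frac1k\sum_{d\mid k}\varphi(d)\sigma^{k/d}
\qquad\text{and}\qquad
M_\sigma(k)=\frac1k\sum_{d\mid k}\mu(d)\sigma^{k/d}.
$$

\begin{theorem}[Mykkeltveit]\label{myk}
The least size of a set $U\subseteq\Sigma^k$ such that every sufficiently
long word has a factor in $U$ is $N_\sigma(k)$.
\end{theorem}

Another proof is given in \cite{CHP}. The theorem does not say how long one
must wait for a factor in $U$, and Mykkeltveit's own set is avoided by words
of length $\Omega(k^2)$ \cite{ZKM2}. In sequence analysis the waiting time is
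prescribed. A set $U\subseteq\Sigma^k$ is a \emph{$(k,w)$ universal hitting
set} if every word of length $k+w-1$ has one of its $w$ factors of length $k$
in $U$. We write $h_\sigma(k,w)$ for the least size of such a set. The
problem of finding a smallest one was posed by Orenstein, Pellow,
Mar\c{c}ais, Shamir and Kingsford \cite{OPMSK}, who gave heuristics for it.

Reading a necklace with $p$ elements periodically shows that at least
$\lceil p/w\rceil$ of them lie in $U$. Thus
\begin{equation}\label{lower}
h_\sigma(k,w)\ \ge\ \sum_{p\mid k}M_\sigma(p)\left\lceil\frac pw\right\rceil .
\end{equation}
This bound is due to Kille, Groot Koerkamp, McAdams, Liu and Treangen
\cite{KGMLT}. They study forward sampling schemes, which select one of $w$
consecutive factors of length $r$ in such a way that the selected position
never moves backwards as the window slides. The words of length $k=w+r$ on
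which the selection changes form a $(k,w)$ universal hitting set. They
conjectured that for $r\equiv1\pmod w$ some scheme gives a set attaining
\eqref{lower}. For single letters, $r=1$, this predicts equality in
\eqref{lower} whenever $w=k-1$. We prove this equality.

\begin{theorem}\label{main}
For all $\sigma\ge1$ and $k\ge2$,
$$
h_\sigma(k,k-1)=N_\sigma(k)+M_\sigma(k)
=\frac1k\sum_{d\mid k}\bigl(\varphi(d)+\mu(d)\bigr)\sigma^{k/d}.
$$
\end{theorem}

Theorem \ref{main} follows from an explicit construction, given in Section 3,
of a set $U(\Sigma,k)\subseteq\Sigma^k$.

\begin{theorem}\label{construct}
Let $\Sigma$ be a finite ordered alphabet and let $k\ge2$. Then (i) the set
$U(\Sigma,k)$ contains exactly two words of each primitive necklace and
exactly one word of each other necklace, and (ii) every word of length $2k-2$
has a factor in $U(\Sigma,k)$.
\end{theorem}

For example, $N_2(5)+M_2(5)=8+6=14$. Grouped by necklace, the elements of
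$U(\{0,1\},5)$ are
$$
\begin{gathered}
(00000),\ (00001,10000),\ (10001,11000),\ (01001,01010),\\
(11001,11100),\ (01101,01011),\ (11101,11110),\ (11111).
\end{gathered}
$$
Every binary word of length $8$ contains one of these, and no $13$ words of
length $5$ have this property.

The case $k=3$ of Theorem \ref{main} is contained in Lichiardopol's work on
independent sets in de Bruijn graphs \cite{Li}, and finitely many further
cases follow from the integer programs solved in \cite{KGMLT}. For general
$k$, the analysis of random minimizers in \cite{ZKM1} gives the asymptotic
value $(2+o(1))\sigma^k/k$ for fixed $\sigma\ge2$. We know of no earlier exact
result valid for all $k$. Our theorems concern hitting sets only. We do not
construct forward schemes, so the conjecture of \cite{KGMLT} in its original
form is not settled here.

The idea of repeatedly treating blocks of a circular word as new letters is
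familiar from Lazard elimination \cite{Re} and from the comma-free codes of
Eastman \cite{Ea} and Scholtz \cite{Sc}. What has to be added is a rule for
blocks that are only partly visible. Section 2 explains this rule in the
simplest situation, and Section 3 gives the general construction. We prove
Theorem \ref{construct} in Section 4. In Section 5 we deduce Theorem
\ref{main} together with a weighted refinement.

\section{Two basic cases}

This section is illustrative, and the proofs do not depend on it.

Suppose first that no letter is repeated. We then choose the words whose
largest letter comes first or last. This gives two words from each necklace.
In a word of length $2k-2$, the largest letter has at least $k-1$ letters on
one side, so it begins or ends a chosen factor. This is the observation behind
winnowing \cite{SWA}.

Suppose next that the largest letter of a necklace is repeated. We cut the
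necklace after each of its occurrences and compare the resulting blocks by
length. Assume that one block $A$ is longer than all the others, and let $c$
be the next greatest length. One chosen rotation is the one ending with $A$,
which records the moment when $A$ enters a sliding window. The other should
record the moment when $A$, being shortened from the left, ceases to be the
longest block. There are two candidates, since the rotation may begin with the
last $c+1$ letters of $A$ or with the last $c$.

To decide, we take the blocks visible in the second candidate and append a
single block so as to reach length $k$. If every word obtained in this way is
chosen, we take the second candidate, and otherwise we take the first. Whether
these words are chosen is decided by grouping their blocks into larger blocks.

For example, the necklace of $0010111$ has blocks $001,01,1,1$. The candidates
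are $0010111$ and $0101110$. The blocks visible in the second are $01,01,1,1$,
and the only way to complete them is $0101111$. This word turns out not to be
chosen, so we take $0010111$. For the necklace of $00101$, the corresponding
completion $01011$ is chosen, so we take the second candidate, $01010$.

\section{The general construction}

We define $U=U(\Sigma,k)$ by induction on $k\ge2$, for all finite ordered
alphabets at once. The length $|y|$ of a word or of a sequence of blocks is
always its number of letters.

\medskip
$\bullet$ {\bf Step 1. Blocks.} To a nonempty word $v$ we attach sequences
$v^{(0)},v^{(1)},\dots$ of consecutive factors of $v$, called \emph{blocks} of
level $0,1,\dots$. The blocks of $v^{(0)}$ are the letters of $v$. The
\emph{size} of a block is the letter itself at level $0$, and is its length at
every other level. A block of greatest size in its sequence is called
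\emph{maximal}. For $j\ge1$ we obtain $v^{(j)}$ from $v^{(j-1)}$ as follows.
\begin{itemize}
\item[--] If $j$ is odd, cut after each maximal block and discard whatever
follows the last cut.
\item[--] If $j$ is even, cut before each maximal block and discard whatever
precedes the first cut.
\end{itemize}
The number of blocks decreases until all of them are maximal. From then on the
factors do not change, and we denote this final sequence by $v^{(\infty)}$.

Blocks can also be described without reference to $v$. For $j\ge1$, a block of
level $j$ and \emph{type} $(s_0,\dots,s_{j-1})$ is a sequence of blocks of
level $j-1$ and type $(s_0,\dots,s_{j-2})$, called its \emph{pieces}. One
piece, the maximal one, has size $s_{j-1}$, and the others are smaller. The
maximal piece comes last if $j$ is odd and first if $j$ is even. If $y$ is a
block, or a sequence of blocks of one type, we write $t(y)$ for the length of
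a maximal piece. The following properties are immediate, the first by
induction on $j$.
\begin{itemize}
\item[(P1)] If $v$ is a concatenation of blocks of level $j$ and one type,
then $v^{(j)}$ consists of exactly these blocks.
\item[(P2)] At level $1$, all pieces have length $1$. At higher levels, the
non-maximal pieces of a block $B$ are strictly shorter than $t(B)$.
\end{itemize}

The \emph{root} of a block is the position reached by passing repeatedly to
the maximal piece. We write $B^-$ for $B$ with its first piece removed if the
level is odd, and with its last piece removed if the level is even. If $B$ is
a letter or has only one piece, then $B^-$ is empty. Otherwise $B^-$ is a
block with the same type and root as $B$.

\medskip
$\bullet$ {\bf Step 2. Ties.} Let $j$ be odd. A \emph{tie} of level $j$ is a
sequence $y$ of blocks of level $j$ and one type, with $|y|<k$, whose first
block is maximal but is not the only maximal block. A \emph{completion} of $y$
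is a word $yE$ of length $k$, where $E$ is one block of the same level and
type. We call the tie $y$
\begin{itemize}
\item[--] \emph{short} if $k-|y|<t(y)$,
\item[--] \emph{safe} if it is not short and all of its completions lie in $U$.
\end{itemize}
For even $j\ge2$ we make the same definitions with left and right exchanged.
Note that no tie of level $1$ is short.

\medskip
$\bullet$ {\bf Step 3. The set $U$.} Let $x\in\Sigma^k$. The \emph{depth} of
$x$ is the least $j$ such that $x^{(j)}$ either fails to cover $x$ or has a
unique maximal block. If there is no such $j$, we call $x$ \emph{regular}.

If $x$ is regular, then $x^{(\infty)}$ divides $x$ into $n\ge2$ blocks of a
common length $t$. For $t=1$ the word $x$ is constant, and we put it in $U$.
For $t\ge2$ we put $x$ in $U$ if and only if it lies in $U(\Sigma^t,n)$ when
read as a word over $\Sigma^t$, ordered lexicographically.

If $x$ has depth $0$, we put it in $U$ if and only if its largest letter comes
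first or last.

If $x$ has odd depth $j$, write $x^{(j)}=BW$, where $B$ is the first block.
The sequence $W$ is nonempty, and we let $c$ be the greatest length of a block
in $W$. We put $x$ in $U$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $x^{(j)}$ covers $x$, and its last block is its unique maximal
block;
\item[(b)] $|B|>c>|B^-|$, or else $|B^-|=c$ and the tie $B^-W$ is not safe;
\item[(c)] $x^{(j)}$ is a safe tie.
\end{itemize}
For even depth $j\ge2$ we use the same rules with left and right exchanged,
and refer to them by the same names.

\medskip
Steps 2 and 3 are not circular. By (P1), a completion of a tie of level $j$
either lies in $U$ by (a), or has depth greater than $j$, or is regular. We
may therefore decide the regular words first and then the others in decreasing
order of depth. We also record that $U(\Sigma,2)=\Sigma^2$, so that
\begin{equation}\label{two}
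\text{every regular word with two final blocks lies in $U$.}
\end{equation}

For example, let $k=8$ and $x=01011011$. Then
\begin{eqnarray*}
x^{(1)}&=&(01,\ 01,\ 1,\ 01,\ 1),\\
x^{(2)}&=&(01,\ 011,\ 011),\\
x^{(3)}&=&(01011,\ 011).
\end{eqnarray*}
The depth is $3$, and $B^-W=(011,011)$ is a short tie because $8-6<3$. Hence
$x\in U$ by (b). The other chosen word in this necklace is $01101011$, by (a).

\section{Proof of Theorem \ref{construct}}

We use induction on $k$. The case $k=2$ is clear, so we assume that $k\ge3$.

\medskip
\noindent{\bf Proof of (i).} Write a word of length $k$ around a circle and
perform Step 1 there, so that nothing is ever discarded. Let $J\le\infty$ be
the first level with a unique maximal block. Every rotation preserving the
circular word preserves its blocks. Hence the necklace is primitive if $J$ is
finite. If $J=0$, exactly two rotations are chosen, so suppose that $J\ge1$.

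Let $x$ be the word obtained by opening the circle at a given cut. Let $j$ be
the smaller of $J$ and the first level at which the cut lies strictly inside a
block. Below level $j$ the blocks of $x$ are those of the circle. Thus $x$ has
depth $j$, and is regular if $j=\infty$.

Suppose that $j$ is finite, and by symmetry that it is odd. If the cut lies
inside a block $A$ of level $j$, then $x^{(j)}=BW$, where $B$ is the part of
$A$ after the cut and $W$ consists of all the other blocks. In this situation
$x\in U$ implies $|A|>|B|\ge c$. Therefore $j=J$ and $A$ is the unique maximal
block.

Now let $J$ be finite, and again by symmetry odd. Let $A$ be the maximal block
of level $J$ and let $W$ be the sequence of the other blocks. Rule (a) selects
exactly the cut after $A$. Every other selected cut lies just before a suffix
$B$ of $A$ made of whole pieces, possibly $A$ itself. The lengths of these
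suffixes decrease strictly from $|A|>c$. If none of them has length $c$, then
exactly one satisfies (b) and none satisfies (c). If a suffix $C$ has length
$c$, then (c) selects $C$ when $CW$ is safe, and (b) selects the next longer
suffix when it is not. In all cases exactly two cuts are selected.

If $J=\infty$, only regular rotations can lie in $U$. Let $t$ be the final
block length. For $t=1$ the necklace consists of one constant word, which lies
in $U$. For $t\ge2$ the regular rotations form a necklace of length $k/t$ over
$\Sigma^t$. It is primitive exactly when the original necklace is, and the
induction hypothesis applies. \qed

\medskip
For (ii) we must follow the blocks as a window slides. When several words are
factors of one word, we regard their blocks as intervals of positions in it.

Let $v$ have length $k-1$ or $k-2$, and let $j\ge1$. Let $e$ be the number of
letters of $v$ before $v^{(j)}$ if $j$ is odd, and after $v^{(j)}$ if $j$ is
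even. We say that $v$ is \emph{critical at level $j$} if $v^{(j)}$ is a short
tie, or if it is a safe tie and
\begin{equation}\label{near}
e+k-|v|\ \le\ t\bigl(v^{(j)}\bigr).
\end{equation}

Now let $x=bud$ have length $k$, where $b$ and $d$ are letters. Let $v$ be one
of $bu$ and $ud$, and let $v'$ be the other. We call the letter of $v$ outside
$u$ the \emph{extra letter}. A level $j\ge1$ is \emph{outer} if $v=bu$ and $j$
is odd, or if $v=ud$ and $j$ is even. Otherwise it is \emph{inner}.

\begin{lemma}\label{step}
Suppose that $x\notin U$. Then there is an $s\in\{0,1,\dots,\infty\}$ with the
following properties. For every integer $j$ with $1\le j\le s$, the sequence
$v^{(j)}$ covers both $u^{(j)}$ and the extra letter, and
\begin{itemize}
\item[(O)] if $j$ is outer, then $v^{(j)}$ is not a safe tie and $u^{(j)}$ is
not a short tie;
\item[(I)] if $j$ is inner, then $v^{(j)}$ is not a short tie, and it arises
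from $u^{(j)}$ by adjoining one block that is no longer than the maximal
blocks of $u^{(j)}$.
\end{itemize}
If $s$ is finite, one of the following holds:
\begin{itemize}
\item[(1)] $u^{(s+1)}=v^{(s+1)}$;
\item[(2)] $u^{(s)}$ and $v^{(s)}$ have unique maximal blocks with the same
root;
\item[(3)] $v$ is critical at level $s$;
\item[(4)] $v^{(s)}$ has a unique maximal block, whose root lies in $u^{(s)}$,
and one of $u,v'$ is critical at level $s$ with a tie covering $u^{(s)}$.
\end{itemize}
If $s=\infty$, then
\begin{itemize}
\item[(5)] $v^{(\infty)}$ has $n-1\ge2$ blocks of length $t=k/n$, and
$u^{(\infty)}$ arises by deleting the one containing the extra letter.
Moreover, one can adjoin a block at the other end of $v^{(\infty)}$ to obtain
a regular word, with final block length $t$, that is not in $U$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} First let $v=bu$. For even $j$, consider the following
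statement.
\begin{itemize}
\item[$(H_j)$] There is a word $x'=DVZ\notin U$ of length $k$, made of blocks
of level $j$ and one type, such that
$$
v^{(j)}=DVZ^-\qquad\text{and}\qquad u^{(j)}=VZ^-.
$$
Here $D$ and $Z$ are single blocks, $V$ may be empty, and $D$ begins with the
extra letter.
\end{itemize}
Statement $(H_0)$ holds with $x'=x$, although later $x'$ may differ from $x$.
Assuming $(H_j)$, we show that we can stop with $s=j$ or $s=j+1$, or else that
$(H_{j+2})$ holds. We verify (I) and (O) along the way. By (P1), the depth of
$x'$ is not less than $j$.

\medskip
$\bullet$ {\bf Step 1.} Suppose that $DVZ$ has a unique maximal block, so that
$x'$ has depth $j$. We stop with $s=j$. The maximal block is not $D$, by (a)
or by the rule for depth $0$. If it lies in $V$, we have (2). If it is $Z$,
then $j>0$. Let $c$ be the greatest length of a block in $DV$. Since (b) fails,
either $|Z^-|>c$, which gives (2), or $|Z^-|=c$ and $v^{(j)}$ is a safe tie.
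In the latter case the left side of \eqref{near} equals $k-|v^{(j)}|$, the
length of a piece of $Z$. Thus we have (3).

Suppose instead that $DVZ$ has several maximal blocks. We claim that $V$
contains one of them. Otherwise the next level of $x'$ consists of the two
blocks $D$ and $VZ$. Then $x'\in U$, by (a) if $V$ is nonempty and by
\eqref{two} if $V$ is empty. This proves the claim.

We can now check (I) when $j>0$. In every case above, $VZ^-$ contains a block
at least as long as $D$. If $Z^-$ is empty, then $k-|v^{(j)}|=|Z|\ge t(Z)$, so
$v^{(j)}$ is not a short tie. If $Z^-$ is nonempty and $v^{(j)}$ is a tie,
then $Z$ is the unique maximal block of $DVZ$, and we saw that the tie is safe.

\medskip
$\bullet$ {\bf Step 2.} We continue with the case of several maximal blocks.
Since $V$ contains a maximal block and $Z^-$ is not maximal, we may write
$$
v^{(j+1)}=BW\qquad\text{and}\qquad u^{(j+1)}=B^-W,
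$$
where $B$ is a block with first piece $D$. If $Z$ is not maximal, then
$x'^{(j+1)}=BW$, which does not cover $x'$. If $Z$ is maximal, then
$x'^{(j+1)}=BWE$ for one further block $E$, and this covers $x'$. We call these
the \emph{open} and the \emph{closed} case.

If $B^-$ is empty, then $k-|W|>|B|=t(B)$, so $u^{(j+1)}$ is not a short tie.
If $W$ is empty, then $B^-$ is not, and we have (O) and (2) with $s=j+1$.
Assume that $W$ is nonempty, and let $c$ be the greatest length of its blocks.
There are four possibilities.

\smallskip
\emph{The case $|B|<c$.} Both $B$ and $B^-$ are discarded at the next level.
We have (O) and (1) with $s=j+1$.

\smallskip
\emph{The case $|B^-|>c$.} We have (O) and (2) with $s=j+1$.

\smallskip
\emph{The case $|B|>c\ge|B^-|$.} In the closed case we must have $|E|<|B|$.
Indeed, if $|E|>|B|$, then $x'\in U$ by (a). If $|E|=|B|$, the next level of
$x'$ consists of $BW$ and $E$, and again $x'\in U$ by (a). Hence in both cases
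$x'$ has depth $j+1$ and $B$ is its unique maximal block. Since (b) fails, we
get $|B^-|=c$, and the tie
$$
y=B^-W\ \text{ (open case)},\qquad y=B^-WE\ \text{ (closed case)}
$$
is safe. As $B^-$ is nonempty, $D$ is a non-maximal piece of $B$.

If $j>0$, then $|D|<t(B)$ by (P2). The closed case is impossible, because
there $k-|y|=|D|$ would make $y$ short. So $u^{(j+1)}=y$. For the word $u$,
the left side of \eqref{near} is $(|D|-1)+2\le t(B)$, and $u$ is critical at
level $j+1$. If $j=0$, then $x'=x$, and $v'^{(1)}=y$ begins at the first
letter of $v'$. Thus $v'$ is critical at level $1$, a level with no short
ties. Either way we have (O) and (4) with $s=j+1$.

\smallskip
\emph{The case $|B|=c$.} Now $BW$ is a tie. It is not safe, by (c) in the open
case, and because $x'$ is a completion in the closed case. This gives (O). If
the tie is short, we stop with $s=j+1$ and have (3). Otherwise we go on to
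Step 3.

\medskip
$\bullet$ {\bf Step 3.} The tie $BW$ is neither short nor safe, so it has a
completion $x''=BWF\notin U$. By (a) we have $|F|\le c$. Since $x''$ begins
with a maximal block, its blocks of level $j+2$ cover it. There are at least
two of them, because $W$ contains a maximal block. Write them as $D'V'Z'$. The
last piece of $Z'$ is $F$, and $B^-$ is not maximal. Therefore
$$
v^{(j+2)}=D'V'Z'^-\qquad\text{and}\qquad u^{(j+2)}=V'Z'^-,
$$
which is $(H_{j+2})$.

\medskip
$\bullet$ {\bf Step 4.} If the process never stops, we put $s=\infty$. Take an
even $j\ge4$ such that the factors in $v^{(j-2)}$ are already those of
$v^{(\infty)}$, and let $t$ be their length. In $(H_j)$, the word $x'$ is
$v^{(\infty)}$ followed by the last piece of $Z$. That piece is no longer than
a maximal block of level $j-1$, and it contains a maximal block of level
$j-2$. Its length is therefore $t$, and (5) follows.

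\medskip
Finally let $v=ud$, and let $m$ be the largest letter of $u$. If $d<m$, we have
(1) with $s=0$. Suppose that $d\ge m$. Neither $b$ nor $d$ is the unique
largest letter of $x$. Nor can we have $b=d>m$, since then $x^{(1)}=(b,ud)$
and (a) applies. Hence $b\le d=m$, and we may write
$$
x^{(1)}=ZVD,\qquad v^{(1)}=Z^-VD,\qquad u^{(1)}=Z^-V,
$$
where $x^{(1)}$ covers $x$. This is the mirror image of $(H_j)$ with $j=1$. At
positive levels the definitions are unchanged if we exchange left with right
and odd with even. Steps 1--4 therefore apply in mirror image, always with
$j>0$. \qed

\medskip
Suppose now that $z=z_1\cdots z_{2k-2}$ has no factor in $U$. We slide a
window along $z$, alternately deleting its first letter and appending the next
one. This gives the words
\begin{equation}\label{walk}
z_1\cdots z_{k-1},\quad z_2\cdots z_{k-1},\quad z_2\cdots z_k,\quad
z_3\cdots z_k,\quad\dots,\quad z_k\cdots z_{2k-2}.
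\end{equation}
Lemma \ref{step} applies to every two consecutive words, and its word $v'$
also belongs to \eqref{walk}. We call a sequence of blocks \emph{central} if it
covers both of the positions $k-1$ and $k$.

\begin{lemma}\label{central}
If a word of \eqref{walk} is critical at some level, then its tie at that
level is not central.
\end{lemma}

\noindent{\bf Proof.} Take a counterexample of least level $j$, with tie $y$.
We may assume that $j$ is odd, since the argument for even $j$ is its mirror
image. Level $j$ is then outer for the deletions in \eqref{walk} and inner for
the additions.

Consider two consecutive words $u,v$, one of which has $y$ as its sequence of
level $j$. We claim that
\begin{equation}\label{persist}
s<j\quad\text{implies}\quad u^{(j)}=v^{(j)}=y.
\end{equation}
Indeed, the word with tie $y$ has several maximal blocks at level $s$, which
excludes (2). Its sequence of level $s$ covers $y$, so $v^{(s)}$ is central,
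and the minimality of $j$ excludes (3). In case (4), the word with tie $y$
would be $u$. Then $u^{(s)}$ would be central, again contradicting minimality.
So (1) holds, and \eqref{persist} follows.

Suppose that $y$ is short, and move backwards along \eqref{walk}. By (O) and
(I), no step can have $s\ge j$. Thus $y$ persists back to the first word. This
is impossible, since that word does not contain position $k$.

Suppose that $y$ is safe, and move forwards. As long as $y$ persists, so does
\eqref{near}, because a deletion leaves its left side unchanged and an
addition lowers it. By (O), a deletion cannot have $s\ge j$. Suppose that an
addition, from $u$ to $v$, has $s\ge j$. By (I), the sequence $v^{(j)}=yD$ is a
tie ending at the last letter of $v$. If $e$ letters of $u$ precede $y$, then
\eqref{near} says that $e+2\le t(y)$. Hence
$$
k-|yD|=e+1<t(y),
$$
so $v^{(j)}$ is short, contrary to (I). Thus $y$ persists to the last word.
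This is impossible, since that word does not contain position $k-1$. \qed

\medskip
\noindent{\bf Proof of (ii).} We keep the word $z$ and derive a contradiction.
Call a word $v$ of \eqref{walk} \emph{left} if all roots of blocks of
$v^{(\infty)}$ are at positions at most $k-1$, \emph{right} if they are all at
positions at least $k$, and \emph{mixed} otherwise. The first word is left and
the last is right.

In case (2) of Lemma \ref{step}, the two words have the same single final root.
In cases (3) and (4), all their final roots lie in the tie of a critical word,
which is not central by Lemma \ref{central}. In these three cases, then, the
two words are both left or both right.

Consider the part of \eqref{walk} that ends at the first right word and begins
at the last left word before it. Each of its steps falls under (1) or (5).
Steps of kind (1) do not change the final blocks. A step of kind (5) either
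appends a block to a sequence of $n-2$ blocks, or deletes the first of $n-1$
blocks. Consecutive final sequences share a block, so $n$, $t=k/n$ and the
type of the blocks are the same throughout. In particular, the additions and
deletions of blocks alternate.

The first step cannot be a deletion, since it leads from a left word to one
that is not left. So it passes from $B_1\cdots B_{n-2}$ to
$B_1\cdots B_{n-1}$, where only $B_{n-1}$ has its root in the right half. The
last step consequently passes from $B_{n-2}\cdots B_{2n-4}$ to
$B_{n-1}\cdots B_{2n-4}$. Here $B_1,\dots,B_{2n-4}$ are consecutive factors of
$z$, each of length $t$.

By (5), applied to the first and the last step, there are blocks $B_0$ and
$B_{2n-3}$ such that $B_0\cdots B_{n-1}$ and $B_{n-2}\cdots B_{2n-3}$ are
regular and not in $U$. For $1\le i\le n-3$, the word $B_i\cdots B_{i+n-1}$ is
regular by (P1), and it is not in $U$ because it is a factor of $z$. All these
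regular words have final block length $t$. As constant words lie in $U$, we
have $t\ge2$ and $n<k$. By the rule for regular words,
$$
B_0B_1\cdots B_{2n-3}
$$
is a word of length $2n-2$ over $\Sigma^t$ with no factor in $U(\Sigma^t,n)$.
This contradicts the induction hypothesis. \qed

\section{Minimum hitting sets}

\noindent{\bf Proof of Theorem \ref{main}.} A $(k,k-1)$ universal hitting set
meets every necklace. It meets each primitive necklace at least twice, since
otherwise the corresponding periodic word would have $k-1$ consecutive factors
outside the set. By Theorem \ref{construct}, the set $U(\Sigma,k)$ attains
these bounds. \qed

\medskip
\noindent{\bf Example.} The first values for the binary and the DNA alphabets
are as follows.
$$
\begin{array}{c|rrrrrrr}
k&2&3&4&5&6&7&8\\ \hline
h_2(k,k-1)&4&6&9&14&23&38&66\\
h_4(k,k-1)&16&44&130&412&1370&4684&16390
\end{array}
$$

Since $U(\Sigma,k)$ is optimal on each necklace separately, it remains optimal
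when the letters are weighted. Give each letter $a$ a weight $y_a\ge0$, and
give a word the product of the weights of its letters.

\begin{corollary}\label{weighted}
The least total weight of a $(k,k-1)$ universal hitting set is
$$
\frac1k\sum_{d\mid k}\bigl(\varphi(d)+\mu(d)\bigr)
\Bigl(\sum_{a\in\Sigma}y_a^d\Bigr)^{k/d},
$$
and $U(\Sigma,k)$ attains it for every choice of weights.
\end{corollary}

\noindent{\bf Proof.} The weight is constant on a necklace. As in the proof of
Theorem \ref{main}, the minimum is therefore the weight enumerator of all
necklaces plus that of the primitive necklaces. These are given by the
classical formulas with $\varphi$ and $\mu$, respectively (see \cite{Re}). \qed

\medskip
When the $y_a$ are probabilities, Corollary \ref{weighted} concerns sampling a
text with independent letters. Suppose that each position is accepted or
rejected according to the $k$ letters starting there, and that one of every
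$k-1$ consecutive positions must be accepted in every text. The corollary gives
the least possible density of accepted positions, and one rule achieves it for
all letter distributions.

We may also pass to complements in the de Bruijn graph, whose vertices are the
words of length $k$ and whose arcs join consecutive factors.

\begin{corollary}
The largest set of vertices of the de Bruijn graph on $\Sigma^k$ that contains
no directed walk on $k-1$ vertices, counted with repetition, has
$\sigma^k-N_\sigma(k)-M_\sigma(k)$ elements.
\end{corollary}

\noindent For $k=3$ this is the value $(\sigma^3-\sigma)/3$ for independent
sets without loops \cite{Li}.

\section{Concluding Remarks}

Two parts of the conjecture of \cite{KGMLT} lie beyond the argument given here.
First, a forward scheme must keep its selected position fixed across every word
outside its hitting set. In cases (3) and (4) of Lemma \ref{step} the final
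roots may move, and Lemma \ref{central} only prevents them from crossing the
middle of a word that avoids $U$. It would be interesting to know whether a
minimum hitting set can always be chosen to come from a forward scheme.

Second, equality in \eqref{lower} is expected whenever $w$ divides $k-1$. For
words without repeated letters, one simply chooses those whose largest letter
stands at a position congruent to $1$ modulo $w$. Extending this to all words
by the present method would require a rule for ties that also respects the
positions of the roots modulo $w$.

\end{document}
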